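\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Higher Durfee--Saito inequalities]{Higher Durfee--Saito inequalities for singularities with mildly singular tangent cone}
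\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Durfee--Saito conjecture of Eriksson and Freixas i Montplet bounds the Hodge filtration of an isolated hypersurface singularity in terms of the Milnor number and the Eulerian numbers. We prove it at all levels, in every dimension and multiplicity, when the projectivized tangent cone has isolated singularities of corank at most two. The terms of higher order are arbitrary. We also prove it for all superisolated singularities of dimension at most five, and we show that a minimal counterexample must have a projectivized tangent cone with non-isolated singularities. The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic germ $f\colon(\C^{n+1},0)\to(\C,0)$ with an isolated critical point and Milnor number $\mu=\mu(f)$. Steenbrink's mixed Hodge structure on the cohomology of the Milnor fiber $M_f$ \cite{Ste77} determines the \emph{spectral numbers}
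\[
0<\alpha_1\leqslant\dots\leqslant\alpha_\mu<n+1,\qquad \alpha_i+\alpha_{\mu+1-i}=n+1 .
\]
They refine the Hodge numbers of $M_f$, in the sense that
\begin{equation}\label{eq:hodge}
\dim\Gr_F^pH^n(M_f,\C)=\#\{i\mid n-p<\alpha_i\leqslant n-p+1\}.
\end{equation}

\begin{definition}
The \emph{counting function} of $f$ is $c_f(r)=\#\{i\mid\alpha_i\leqslant r\}$. Its continuous model is
\[
V_{n+1}(r)=\operatorname{vol}\{x\in[0,1]^{n+1}\mid x_0+\dots+x_n\leqslant r\}.
\]
For a smooth germ we put $\mu(f)=0$ and $c_f=0$.
\end{definition}

When $r$ is a positive integer, $(n+1)!\,V_{n+1}(r)$ counts the permutations of $n+1$ letters with fewer than $r$ descents. In particular $V_{n+1}(1)=1/(n+1)!$. M.~Saito \cite{MSai83} showed that $c_f(1)$ is the geometric genus $p_g$. Thus Durfee's conjecture $6p_g\leqslant\mu$ for surfaces \cite{Dur78}, and its extension to higher dimensions by K.~Saito \cite{KSai83}, compare $c_f(1)$ with $\mu V_{n+1}(1)$. The asymptotics of analytic torsion led Eriksson and Freixas i Montplet to predict the same comparison at every integer level below the middle.

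\begin{conjecture}[{\cite[Conjecture B]{EF26}}]\label{conj}
Let $n\geqslant2$. For every integer $r$ with $1\leqslant r\leqslant n/2$,
\begin{equation}\label{eq:DS}
c_f(r)<\mu\,V_{n+1}(r).
\end{equation}
\end{conjecture}

The level $r=1$ has a long history. For surfaces, the inequality was established for double points by Tomari \cite{Tom93}, for triple points by Ashikaga \cite{Ash92}, and for absolutely isolated singularities by Melle-Hern\'andez \cite{Mel00}. Yau and Zhang \cite{YZ06} treated quasi-homogeneous singularities in all dimensions. In at least four variables, the recent preprint \cite{GY26} compares the increase of $p_g$ with that of $\mu$ when an ordinary multiple point is replaced by any isolated singularity of the same multiplicity.

Much less is known for $r\geqslant2$. Besides numerical evidence, \cite{EF26} shows that the spectrum of a quasi-homogeneous singularity is dominated by the continuous model in the convex order. As its authors observe, this does not give the higher inequalities. The last level $r=n/2$ leaves very little room. Already for an ordinary $d$-fold point of a surface one has $\mu-6p_g=d-1$, while $\mu=(d-1)^3$.

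\vskip 2mm

In this paper we study Conjecture \ref{conj} when the projectivized tangent cone $C\subset\PP^n$ has isolated singularities. Theorem \ref{thm:count} is a closed formula for $c_f(r)$ as the contribution of an ordinary multiple point plus one term for each singular point of $C$. We estimate these two kinds of terms in Section \ref{sec:estimates}. Our main result, Theorem \ref{thm:main}, proves a stronger form of \eqref{eq:DS} whenever the singular points of $C$ have corank at most $n+2-2r$. It gives the whole conjecture if these coranks are at most two, for instance if $C$ has only simple singularities (Corollary \ref{cor:main}). In Section \ref{sec:further} we allow larger coranks for superisolated and L\^e--Yomdin singularities, and we restrict the shape of a minimal counterexample. Our contribution concerns the levels $r\geqslant2$. We do not prove Conjecture \ref{conj} for arbitrary $f$.

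\section{Spectra and tangent cones}\label{sec:prelim}

We collect here the facts and the notation used later. Unless stated otherwise, $n\geqslant2$.

\subsection{Properties of the spectrum}

The spectrum is constant in $\mu$-constant families \cite{Var82}. In particular it does not change when the germ is multiplied by a unit. The spectral numbers of a sum $f(x)+g(y)$ in separate variables are the sums of a spectral number of $f$ and one of $g$ \cite{SS85}. The spectrum of $x^d$ is $\{1/d,\dots,(d-1)/d\}$. Hence adding two squares of new variables preserves $\mu$ and shifts the spectrum by $1$.

An \emph{ordinary $d$-fold point} is a germ of multiplicity $d$ whose initial form has an isolated critical point. In $n+1$ variables it has the spectrum of $x_0^d+\dots+x_n^d$ and Milnor number $(d-1)^{n+1}$. We denote its counting function by $c_{n,d}$. The \emph{corank} of a singular germ is the corank of its Hessian matrix.

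\begin{proposition}[{\cite[Chapter II]{Tei73}}]\label{prop:teissier}
Suppose that $h\in\C\{x_0,\dots,x_m\}$ and $h'=h|_{x_0=0}$ have isolated critical points. Then
\[
\dim_\C\C\{x_0,\dots,x_m\}/(h,\partial_1h,\dots,\partial_mh)=\mu(h)+\mu(h').
\]
If the hyperplane $x_0=0$ is general, then $\mu(h')\leqslant\mu(h)$.
\end{proposition}

\subsection{The first blow-up}

Write $f=f_d+f_{d+1}+\cdots$ as a sum of homogeneous polynomials, with $f_d\neq0$ and $d\geqslant2$. The \emph{projectivized tangent cone} is the subscheme $C=\{f_d=0\}$ of $\PP^n$. We identify $\PP^n$ with the exceptional divisor $E$ of the blow-up of the origin.

\begin{definition}
For $P\in C$, we denote by $G_P$ a local equation at $P$ of the strict transform of $\{f=0\}$. Its restriction $g_P=G_P|_E$ is a local equation of $C$.
\end{definition}

In the chart $x=t\cdot(1,z_1,\dots,z_n)$ we have $E=\{t=0\}$ and
\begin{equation}\label{eq:chart}
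G_P=f_d(1,z)+t\,f_{d+1}(1,z)+\cdots,\qquad g_P=f_d(1,z).
\end{equation}
The strict transform is smooth away from $\Sing C$. Therefore, if $\Sing C$ is finite, each $G_P$ is either smooth or an isolated singularity.

\begin{definition}
The germ $f$ is a \emph{L\^e--Yomdin singularity} if $f=f_d+f_{d+k}+\cdots$, with $k\geqslant1$, and $f_{d+k}$ vanishes at no point of $\Sing C$. This forces $\Sing C$ to be finite. When $k=1$, the germ is called \emph{superisolated} \cite{Lue87}.
\end{definition}

\subsection{Symmetric unimodal distributions}

The following remark goes back to Birnbaum \cite{Bir48}.

\begin{lemma}\label{lem:peaked}
Let $F$ be the distribution function of a density that is symmetric about $c$ and non-increasing on $[c,\infty)$. For $x\leqslant c$, the function $z\mapsto F(x+z)+F(x-z)$ is non-decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The point $x+z$ is at least as close to $c$ as $x-z$. Hence the density at $x+z$ is at least the density at $x-z$.
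\end{proof}

Thus adding an independent variable that is symmetric about $0$ cannot decrease such a distribution function to the left of $c$. Sums of independent uniform variables on intervals have symmetric log-concave densities, so the lemma applies to them. We obtain $V_k(s)\leqslant V_{k+2}(s+1)$ for $s\leqslant k/2$. Starting from $k=n+3-2r$ and $s=1$, this gives
\begin{equation}\label{eq:monotone}
\frac1{(n+3-2r)!}\leqslant V_{n+1}(r)\qquad\text{for all integers } 1\leqslant r\leqslant n/2 .
\end{equation}

\section{The counting function \texorpdfstring{$c_f$}{c\_f}}\label{sec:count}

The goal of this section is the following formula.

\begin{theorem}\label{thm:count}
Let $f$ have multiplicity $d$, and suppose that $\Sing C$ is finite. For every integer $r$,
\begin{equation}\label{eq:count}
c_f(r)=c_{n,d}(r)+\sum_{P\in\Sing C}\bigl(c_{G_P}(r)+c_{g_P}(r-1)\bigr).
\end{equation}
In particular,
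\begin{equation}\label{eq:mu}
\mu(f)=(d-1)^{n+1}+\sum_{P\in\Sing C}\bigl(\mu(G_P)+\mu(g_P)\bigr).
\end{equation}
\end{theorem}

Blow-up formulas for $\mu$ were applied to Durfee's conjecture in \cite{Mel00}. For L\^e--Yomdin singularities, \eqref{eq:count} can also be read from the formula conjectured by Steenbrink and proved by M.~Saito \cite{MSai91}.

\subsection{Proof of Theorem \ref{thm:count}}

For a complex variety $Z$ and an isolated singularity $h$ in $k+1\geqslant2$ variables, put
\[
e(Z)=\sum_{i,p}(-1)^i\dim\Gr_F^pH_c^i(Z,\C)\,u^p,\qquad
s(h)=\sum_p\dim\Gr_F^pH^k(M_h,\C)\,u^p .
\]
For a smooth germ, $s(h)=0$. The polynomial $e$ is additive over locally closed decompositions. The next lemma is standard; see \cite{CMSS10} for more general statements.

\begin{lemma}\label{lem:pencil}
Let $Y$ be smooth and projective of dimension $k+1\geqslant2$. Let $Z$ be a member with isolated singularities of a base point free linear system on $Y$, with local equations $h_P$. If $Z'$ is a general member, then
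\[
e(Z')-e(Z)=(-1)^k\sum_{P\in\Sing Z}s(h_P).
\]
\end{lemma}

\begin{proof}
By Bertini's theorem, $Z'$ is smooth, avoids $\Sing Z$ and is transverse to $Z$. Blowing up $Z\cap Z'$ turns the pencil they span into a projective morphism from a smooth variety to $\PP^1$. Its critical points on the fiber $Z$ are the points $P\in\Sing Z$, and its germ at $P$ is a unit times $h_P$. By \cite{Ste77} there is an exact sequence of mixed Hodge structures
\[
\cdots\to H^i(Z)\to H^i_{\lim}\to\bigoplus_P\widetilde H^i(M_{h_P})\to H^{i+1}(Z)\to\cdots,
\]
and $\dim\Gr_F^pH^i_{\lim}=\dim\Gr_F^pH^i(Z')$. Apply $\Gr_F^p$ and take alternating sums.
\end{proof}

By finite determinacy and Bertini's theorem, for $D\gg0$ there is a hypersurface $X\subset\PP^{n+1}$ of degree $D$ with a single singular point $o$, whose local equation is right equivalent to $f$. Let $Y$ be the blow-up of $\PP^{n+1}$ at $o$, and let $H$ be the pull-back of a hyperplane. The strict transform $\widetilde X$ belongs to the base point free system $|DH-dE|$.

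Let $\widetilde X'$ be a general member of this system. It is smooth, and $C'=\widetilde X'\cap E$ is a general hypersurface of degree $d$ in $E$. Its image $X'\subset\PP^{n+1}$ has degree $D$ and is singular only at $o$, where its equation $f'$ is an ordinary $d$-fold point. Comparing both $X$ and $X'$ with a smooth hypersurface of degree $D$ by Lemma \ref{lem:pencil}, we get
\[
(-1)^n\bigl(s(f)-s(f')\bigr)=e(X')-e(X).
\]
Additivity gives $e(X)=e(\widetilde X)-e(C)+1$, and likewise for $X'$. We now apply Lemma \ref{lem:pencil} on $Y$ and on $E$:
\begin{align*}
e(X')-e(X)&=\bigl(e(\widetilde X')-e(\widetilde X)\bigr)-\bigl(e(C')-e(C)\bigr)\\
&=(-1)^n\sum_Ps(G_P)-(-1)^{n-1}\sum_Ps(g_P).
\end{align*}
Therefore
\[
s(f)=s(f')+\sum_{P\in\Sing C}\bigl(s(G_P)+s(g_P)\bigr).
\]
Add the coefficients of $u^p$ for $p\geqslant n+1-r$. By \eqref{eq:hodge}, this counts the spectral numbers $\leqslant r$ of a germ in $n+1$ variables, and the spectral numbers $\leqslant r-1$ of a germ in $n$ variables. This proves \eqref{eq:count}. Taking $r=n+1$ gives \eqref{eq:mu}. \qed

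\section{Two estimates}\label{sec:estimates}

The first term of \eqref{eq:count} and the local terms are controlled, respectively, by the following results.

\begin{proposition}\label{prop:ordinary}
For $d\geqslant2$ and every integer $1\leqslant r\leqslant n/2$,
\[
c_{n,d}(r)<(d-1)^{n+1}V_{n+1}(r).
\]
\end{proposition}

\begin{proposition}\label{prop:genus}
Let $m\geqslant2$. Suppose that $h\in\C\{x_0,\dots,x_m\}$ and $h'=h|_{x_0=0}$ define isolated singularities. Then
\[
c_h(1)\leqslant\frac{\mu(h)+\mu(h')}{(m+1)!}.
\]
\end{proposition}

Proposition \ref{prop:genus} is an auxiliary bound at the first level; for $m\geqslant3$ compare \cite{GY26}. We give a proof that includes $m=2$, since this is the case needed at the level $r=n/2$.

\subsection{Proof of Proposition \ref{prop:ordinary}}

Put $N=n+1$ and $a=d-1$, and write
\[
(1+T+\dots+T^{a-1})^N=\sum_jb_N(j)T^j .
\]
The spectral number $(j+N)/d$ has multiplicity $b_N(j)$. Hence $c_{n,d}(r)=B(j_0)$, where
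\[
B(j)=\sum_{i\leqslant j}b_N(i),\qquad j_0=rd-N .
\]
If $j_0<0$ there is nothing to prove. So assume $j_0\geqslant0$. Since $2r<N$, this forces $a\geqslant2$.

The sequence $b_N$ is symmetric about $N(a-1)/2$. We claim that for $N\geqslant2$
\begin{equation}\label{eq:strict}
b_N(j)>b_N(j-1)\qquad\text{for }0\leqslant j\leqslant N(a-1)/2 .
\end{equation}
Indeed, $b_N(j)-b_N(j-1)=b_{N-1}(j)-b_{N-1}(j-a)$. For $N=2$ this equals $1$. For $N\geqslant3$, the index $j$ lies in the support of $b_{N-1}$ and is strictly closer to its center than $j-a$. So the claim follows by induction.

Extend $B$ to the real line by linear interpolation. Its slope on $(j-1,j)$ is $b_N(j)$. Thus Lemma \ref{lem:peaked} applies to $B/a^N$, with center $c=(Na-N-1)/2$.

Let $S$ be a sum of $N$ independent uniform variables on $[0,1]$. Cutting $[0,a]^N$ into unit cubes gives
\[
a^NV_N(r)=\sum_jb_N(j)\Prob(j+S\leqslant ra)=\mathbb E\,B\bigl(ra-\lceil S\rceil\bigr).
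\]
The variable $\lceil S\rceil$ takes each of the values $1,\dots,N$ with positive probability, and $Z=\lceil S\rceil-(N+1)/2$ is symmetric about $0$. Put $x=ra-(N+1)/2$. Then
\[
c-x=a\Bigl(\frac N2-r\Bigr)>0,\qquad x-j_0=\frac n2-r\geqslant0 .
\]
By Lemma \ref{lem:peaked} and the monotonicity of $B$,
\[
a^NV_N(r)=\tfrac12\,\mathbb E\bigl(B(x+Z)+B(x-Z)\bigr)\geqslant B(x)\geqslant B(j_0).
\]
If $r<n/2$, the second inequality is strict, because $0\leqslant j_0<x<c$ and $B$ is strictly increasing on $[0,c]$. If $r=n/2$, then $x=j_0$ and $|Z|=1$ with positive probability. Moreover $c-j_0=a/2\geqslant1$, so \eqref{eq:strict} gives
\[
B(x+1)+B(x-1)-2B(x)=b_N(j_0+1)-b_N(j_0)>0 .
\]
In this case the first inequality is strict. \qed

\subsection{Proof of Proposition \ref{prop:genus}}

We use two familiar devices in positive characteristic. One is the compatibility of the Cartier operator with resolutions, as in \cite{HY03}. The other is the differentiation of a power of $h$ lying in a Frobenius power of an ideal, as in \cite{BS15}.

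\vskip 2mm
\noindent\emph{Step 1: the adjoint ideal.}
Replacing $h$ by a sufficiently high jet changes neither $h$ nor $h'$ up to right equivalence. So we may assume that $h$ is a polynomial. Over a Zariski neighbourhood of the origin, choose a log resolution of $\{h=0\}$ that is an isomorphism away from the origin. Let $E_i$ be its exceptional divisors, and put $N_i=\ord_{E_i}(h)$ and $M=\max_iN_i$. With $dx=dx_0\wedge\dots\wedge dx_m$, the adjoint ideal is
\begin{equation}\label{eq:adjoint}
I=\{w\in\OO\mid\ord_{E_i}(w\,dx)\geqslant N_i\text{ for all }i\}.
\end{equation}
It contains $h$. It consists of the functions $w$ for which the residue of $w\,dx/h$ extends holomorphically to a resolution of $\{h=0\}$ \cite[\S9.3.E]{Laz04}. Its colength is therefore the geometric genus, which equals $c_h(1)$ by \cite{MSai83}. Put $\qq=(\partial_1h,\dots,\partial_mh)$. By Proposition \ref{prop:teissier}, the ideal $(h)+\qq$ has colength $\lambda=\mu(h)+\mu(h')$.

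Spread these data out over a finitely generated $\Z$-subalgebra of $\C$. By generic flatness and generic base change, the resolution, the description \eqref{eq:adjoint}, the numbers $N_i$ and the two colengths persist on the closed fibers over a dense open set. These fibers are defined over finite fields of arbitrarily large characteristic $p$. Fix one of them and keep the same notation. Let $(R,\mm)$ be the local ring at the origin, and let $I^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $I$.

\vskip 2mm
\noindent\emph{Step 2: the inclusion $\mm^Mh^{p-1}\subseteq I^{[p]}$.}
Let $\kappa$ be the Cartier operator on rational forms of top degree. It does not depend on the choice of coordinates. It preserves regular forms on smooth varieties and satisfies $\kappa(w^p\omega)=w\,\kappa(\omega)$. Consequently,
\[
\ord_{E_i}(\omega)\geqslant pN_i\quad\Longrightarrow\quad\ord_{E_i}(\kappa\omega)\geqslant N_i .
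\]
For $v\in\mm^M$, write
\[
vh^{p-1}=\sum_{\beta\in\{0,\dots,p-1\}^{m+1}}w_\beta^p\,x^\beta,\qquad w_\beta\in R .
\]
Then $w_\beta\,dx=\kappa\bigl(x^{(p-1,\dots,p-1)-\beta}\,vh^{p-1}dx\bigr)$. Each $E_i$ lies over the origin, so the form in parentheses has order at least $M+(p-1)N_i\geqslant pN_i$ along $E_i$. Hence all $w_\beta$ lie in $I$, and $vh^{p-1}\in I^{[p]}$.

\vskip 2mm
\noindent\emph{Step 3: differentiation.}
The ideal $I^{[p]}$ is stable under derivations. Let $0\leqslant k\leqslant p-1$, let $i_1,\dots,i_k\in\{1,\dots,m\}$ and let $v\in\mm^M$. Leibniz's rule gives
\[
\partial_{i_1}\cdots\partial_{i_k}(vh^{p-1})\equiv(p-1)\cdots(p-k)\;v\,(\partial_{i_1}h)\cdots(\partial_{i_k}h)\,h^{p-1-k}\pmod{h^{p-k}}.
\]
The numerical coefficient is invertible and $\qq\subseteq\mm$. It follows that
\begin{equation}\label{eq:kill}
\qq^{M+k}h^{p-1-k}\subseteq I^{[p]}+(h^{p-k}).
\end{equation}

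\vskip 2mm
\noindent\emph{Step 4: lengths.}
Since $h^p\in I^{[p]}$, the powers of $h$ filter $R/I^{[p]}$ with $p$ cyclic quotients. By \eqref{eq:kill}, the one generated by $h^{p-1-k}$ is a quotient of $R/((h)+\qq^{M+k})$. The ring $R/(h)$ is Cohen--Macaulay of dimension $m$, and $\qq$ generates a parameter ideal of colength $\lambda$ in it. Hence $R/((h)+\qq^j)$ has length $\lambda\binom{j+m-1}m$. Flatness of Frobenius now gives
\[
p^{m+1}c_h(1)=\operatorname{length}R/I^{[p]}\leqslant\lambda\sum_{j=1}^{M+p-1}\binom{j+m-1}m=\lambda\binom{M+p+m-1}{m+1}.
\]
The number $M$ does not depend on $p$. Dividing by $p^{m+1}$ and letting $p\to\infty$ proves the proposition. \qed

\section{The inequalities for tangent cones of bounded corank}\label{sec:main}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Let $f\colon(\C^{n+1},0)\to(\C,0)$ be an isolated singularity of multiplicity $d$, and let $r$ be an integer with $1\leqslant r\leqslant n/2$. Suppose that the projectivized tangent cone of $f$ has only isolated singularities, all of corank at most $n+2-2r$. Then
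\begin{equation}\label{eq:main}
c_f(r)-c_{n,d}(r)\leqslant\frac{\mu(f)-(d-1)^{n+1}}{(n+3-2r)!}.
\end{equation}
In particular, $c_f(r)<\mu(f)\,V_{n+1}(r)$.
\end{theorem}

\begin{proof}
Put $m=n+2-2r\geqslant2$ and fix $P\in\Sing C$. The Hessian of $g_P$ has rank at least $n-m=2r-2$, so it is non-degenerate on some subspace of that dimension. The Morse lemma with parameters, applied to \eqref{eq:chart}, gives coordinates in which $E=\{t=0\}$ and
\[
G_P=h(t,z_1,\dots,z_m)+w_1^2+\dots+w_{2r-2}^2 .
\]
Then $g_P=h'+w_1^2+\dots+w_{2r-2}^2$, where $h'=h|_{t=0}$. The squares shift both spectra by $r-1$, and thus
\[
c_{G_P}(r)=c_h(1),\qquad c_{g_P}(r-1)=c_{h'}(0)=0 .
\]
It follows that
\[
c_{G_P}(r)+c_{g_P}(r-1)\leqslant\frac{\mu(G_P)+\mu(g_P)}{(m+1)!},
\]
by Proposition \ref{prop:genus} if $h$ is singular, and trivially otherwise. Summing over $P$ and using Theorem \ref{thm:count}, we obtain \eqref{eq:main}.

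The numerator in \eqref{eq:main} is non-negative by \eqref{eq:mu}. So \eqref{eq:monotone} and Proposition \ref{prop:ordinary} give
\[
c_f(r)<(d-1)^{n+1}V_{n+1}(r)+\bigl(\mu(f)-(d-1)^{n+1}\bigr)V_{n+1}(r)=\mu(f)\,V_{n+1}(r).\qedhere
\]
\end{proof}

At the last level $r=\lfloor n/2\rfloor$, the number $n+2-2r$ equals $2$ for even $n$ and $3$ for odd $n$. This yields the following consequence.

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} holds, at all levels, for every isolated hypersurface singularity whose projectivized tangent cone has only isolated singularities of corank at most $2$. When $n$ is odd, corank at most $3$ suffices.
\end{corollary}

\begin{remark}
The denominator in \eqref{eq:main} is optimal. Put $m=n+2-2r$ and fix $a\geqslant3$. For $d\gg0$, choose $f_d$ so that $C$ has exactly one singular point $P$, of type $z_1^a+\dots+z_m^a+w_1^2+\dots+w_{2r-2}^2$. Let $f=f_d+\ell^{d+a}$, where $\ell$ is a linear form with $\ell(P)\neq0$. Then $G_P$ is equivalent to $g_P+t^a$, and Theorem \ref{thm:count} gives
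\[
\frac{c_f(r)-c_{n,d}(r)}{\mu(f)-(d-1)^{n+1}}=\frac{1}{a(a-1)^m}\binom a{m+1}\xrightarrow{\ a\to\infty\ }\frac1{(m+1)!}.
\]
\end{remark}

\section{Tangent cones of larger corank}\label{sec:further}

In this last section we relax the bound on the corank. In exchange we impose conditions on the strict transform.

\begin{theorem}\label{thm:further}
Let $f$ be an isolated singularity with $\Sing C$ finite, and let $r$ be an integer with $1\leqslant r\leqslant n/2$. Then \eqref{eq:DS} holds in each of the following cases.
\begin{enumerate}[label={\arabic*)}]
\item The germ $f$ is superisolated, and every $g_P$ has corank at most $n+4-2r$.
\item The germ $f$ is a L\^e--Yomdin singularity, and all singular points of $C$ are ordinary multiple points.
\item For every $P\in\Sing C$ one has
\[
c_{G_P}(r)\leqslant\mu(G_P)V_{n+1}(r)\quad\text{and}\quad c_{g_P}(r-1)\leqslant\mu(g_P)V_n(r-1).
\]
\end{enumerate}
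\end{theorem}

The condition on the corank in 1) is empty for $r\leqslant2$, and corank at most $4$ satisfies it at every level.

\begin{corollary}
Conjecture \ref{conj} holds for all superisolated singularities of dimension $n\leqslant5$. In any dimension, a superisolated singularity satisfies it at the levels $r\leqslant2$, and at all levels if the singular points of $C$ have corank at most $4$.
\end{corollary}

Part 3) can be iterated, starting from any of the cases already proved. It also locates the remaining difficulty.

\begin{corollary}
Suppose that Conjecture \ref{conj} fails, and choose a counterexample of least dimension and, among these, of least Milnor number. Then its projectivized tangent cone has non-isolated singularities.
\end{corollary}

\begin{proof}
Assume that $\Sing C$ is finite. By \eqref{eq:mu} we have $\mu(G_P)<\mu(f)$, while $g_P$ has dimension $n-1$. Moreover, either $r=1$ or $1\leqslant r-1\leqslant(n-1)/2$. So minimality gives the hypotheses of part 3), a contradiction.
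\end{proof}

We turn to the proof of Theorem \ref{thm:further}. By Theorem \ref{thm:count} and Proposition \ref{prop:ordinary}, it is enough to check that
\begin{equation}\label{eq:local}
c_{G_P}(r)+c_{g_P}(r-1)\leqslant\bigl(\mu(G_P)+\mu(g_P)\bigr)V_{n+1}(r)
\end{equation}
for every $P\in\Sing C$. In case 3) this follows at once from $V_n(r-1)\leqslant V_{n+1}(r)$.

\subsection{Superisolated singularities}

In case 1), the germ $G_P$ is smooth by \eqref{eq:chart}. If $r=1$, the left side of \eqref{eq:local} vanishes. Let $r\geqslant2$ and put $m=n+4-2r\geqslant4$. We can write $g_P$ as the sum of a germ $h$ in $m$ variables and $2r-4$ squares. Apply Proposition \ref{prop:genus} to $h$ and a general hyperplane. Together with Proposition \ref{prop:teissier}, it gives
\[
c_{g_P}(r-1)=c_h(1)\leqslant\frac{2\mu(g_P)}{m!}\leqslant\frac{\mu(g_P)}{(n+3-2r)!}.
\]
Now \eqref{eq:local} follows from \eqref{eq:monotone}.

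\subsection{L\^e--Yomdin singularities}

In case 2), formula \eqref{eq:chart} reads $G_P=g_P+t^k\cdot(\text{unit})$. After changing the coordinate $t$, we have $G_P=g_P+t^k$. Hence $\mu(G_P)+\mu(g_P)=k\mu(g_P)$. If $\beta_i$ are the spectral numbers of $g_P$, then
\[
c_{G_P}(r)+c_{g_P}(r-1)=\#\{(i,j)\mid1\leqslant j\leqslant k,\ \beta_i+j/k\leqslant r\}.
\]
Choose $\beta$ uniformly among the $\beta_i$, and let $U$ be an independent uniform variable on $[0,1]$. Since $\lceil kU\rceil/k\geqslant U$, this count is at most $k\mu(g_P)\Prob(\beta+U\leqslant r)$. It remains to show that
\begin{equation}\label{eq:secondary}
\Prob(\beta+U\leqslant r)\leqslant V_{n+1}(r).
\end{equation}

Let $a$ be the multiplicity of $g_P$. Then $\beta$ is distributed as a sum of $n$ independent uniform variables on $\{1/a,\dots,(a-1)/a\}$. The variable $U$ is an independent sum of a uniform variable on $\{0,1/a,\dots,(a-1)/a\}$ and one on $[0,1/a]$. A convolution of symmetric unimodal sequences is symmetric and unimodal. Hence the density of $W=\beta+U-(n+1)/2$ is a unimodal step function, symmetric about $0$.

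Let $U_0,\dots,U_n$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $W$. Adding $U_i/a$ to the $i$-th summand of $\beta$ produces a uniform variable on an interval of length $1-1/a$. Thus
\[
W+\frac1a\sum_{i=1}^nU_i\qquad\text{and}\qquad U_0+\Bigl(1-\frac1a\Bigr)\sum_{i=1}^nU_i
\]
have the same distribution. For $x=r-(n+1)/2<0$, Lemma \ref{lem:peaked} yields
\[
\Prob(W\leqslant x)\leqslant\Prob\Bigl(U_0+\Bigl(1-\frac1a\Bigr)\sum_{i=1}^nU_i\leqslant x\Bigr)\leqslant\Prob\Bigl(\sum_{i=0}^nU_i\leqslant x\Bigr),
\]
where in the second step the coefficients are raised to $1$ one at a time. The last probability is $V_{n+1}(r)$. This proves \eqref{eq:secondary} and completes the proof of Theorem \ref{thm:further}. \qed

\end{document}
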